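\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\piorb}{\pi_1^{\rm orb}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{introcon}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

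\keywords{\'Etale fundamental groups, Calabi--Yau pairs, wild ramification, Jordan property}
\subjclass[2020]{Primary 14F35, 14G17; Secondary 14E30, 14J50}

\begin{document}

\title[Wild covers of log canonical surfaces]{Wild covers and fundamental groups of log canonical surfaces with nef anticanonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a projective log canonical surface pair over an algebraically closed field of characteristic $p>0$, with $-(K_X+\Delta)$ nef. We prove that its \'etale orbifold fundamental group has an open subgroup that is nilpotent of class at most $2$, has rank at most $4$, and has index bounded by a constant independent of the pair and of $p$. Arbitrary ramification is allowed above the singular points, and the characteristics $2$, $3$ and $5$ are included. For klt pairs the group is virtually abelian. For klt Fano pairs with $p\ge 7$, it is finite of order prime to $p$ and has a normal abelian subgroup of index at most $7200$. The numbers $7$ and $7200$ are both sharp.
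\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A variety whose anticanonical class is semipositive is expected to have few unramified covers. Over the complex numbers, this expectation has been confirmed for many singular varieties. The smooth locus of a klt del Pezzo surface has finite fundamental group by Gurjar and Zhang \cite{GZ94}, and Braun \cite{Bra21} extended this to klt Fano pairs of any dimension. Campana and Claudon \cite{CC14} proved virtual abelianity for klt Calabi--Yau surface pairs. Gachet, Liu and Moraga \cite{GLM23} showed that a log canonical Calabi--Yau surface pair has an orbifold fundamental group with a two-step nilpotent normal subgroup of index at most $7200$. For recent progress in higher dimension, see \cite{BF26} and the references there.

In characteristic $p$, a cover that is \'etale in codimension one can be wildly ramified above a singular point. This already happens for Du Val singularities, as Artin showed \cite{Art77}. Much of the literature therefore imposes a condition on the Frobenius morphism or on $p$. Local \'etale fundamental groups are finite for strongly $F$-regular singularities \cite{CST18} and for klt threefold singularities when $p>5$ \cite{CS20}. The latter result applies in particular to cones over klt del Pezzo surfaces. Fundamental groups of weakly ordinary Calabi--Yau varieties are studied in \cite{PZ19}. For klt surface singularities, finiteness is known in every characteristic \cite{CY21}.

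\subsection{Main results}
We address the global problem for surfaces, with no assumption on the Frobenius morphism or on $p$. Throughout, $k$ is an algebraically closed field of characteristic $p>0$.

The profinite group $\piorb(X,\Delta)$ classifies the finite covers of $X$ whose ramification along each prime divisor is tame and is controlled by the coefficient of $\Delta$ (Definition~\ref{def:pi1}). Nothing is required above closed points. For instance, $\piorb(X,0)$ is the full \'etale fundamental group of the smooth locus of $X$.

\begin{alphtheorem}\label{thm:A}
There is an absolute constant $c$, independent of $p$, with the following property. Let $(X,\Delta)$ be a projective log canonical surface pair over $k$ such that $-(K_X+\Delta)$ is nef. Then $\piorb(X,\Delta)$ has an open normal subgroup of index at most $c$ that is
\begin{enumerate}
\item abelian of rank at most $4$, or
\item a central extension of an abelian group of rank at most $2$ by a procyclic group of order prime to $p$.
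\end{enumerate}
\end{alphtheorem}

Abelian surfaces attain the rank in (1). Example~\ref{ex:heisenberg} shows that (2) is needed in every characteristic. A positive lower bound on the log discrepancies removes this second alternative.

\begin{alphtheorem}\label{thm:B}
For every $\varepsilon\in(0,1]$ there is a constant $c(\varepsilon)$, independent of $p$, with the following property. If the pair in Theorem~\ref{thm:A} is $\varepsilon$-log canonical, then $\piorb(X,\Delta)$ has an open normal abelian subgroup of rank at most $4$ and index at most $c(\varepsilon)$. In particular, the group is virtually abelian whenever the pair is klt.
\end{alphtheorem}

For Fano pairs we obtain a sharp bound.

\begin{alphtheorem}\label{thm:C}
Let $(X,\Delta)$ be a projective klt surface pair over $k$ such that $-(K_X+\Delta)$ is nef and big. Then $\piorb(X,\Delta)$ is finite. It has a normal abelian subgroup of order prime to $p$, rank at most $2$, and index at most $c$.

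If $p\ge 7$, then $\piorb(X,\Delta)$ has order prime to $p$, embeds in $\Bir(\pp^2_{\cc})$, and has a normal abelian subgroup of index at most $7200$.
\end{alphtheorem}

The index $7200$ is attained for every $p\ge 7$ (Example~\ref{ex:7200}). In characteristic $5$, the order of the group can be divisible by $p$ (Example~\ref{ex:five}).

\subsection{Wild ramification and the Jordan property}
In characteristic zero, the finite quotients of such a fundamental group can be controlled by the Jordan property of the plane Cremona group, provided that the covers are rational. This technique is used in \cite[Section 4]{GLM23}, and we also argue one finite quotient at a time.

In characteristic $p$, the Jordan property fails, since $\Bir(\pp^2_k)$ contains $\PGL_3(\ff_q)$ for every power $q$ of $p$. The substitutes due to Larsen and Pink \cite{LP11} and to Chen and Shramov \cite{ChS21} give bounds that grow with the order of a Sylow $p$-subgroup. The failure persists for groups acting freely in codimension one (Example~\ref{ex:nonlc}). So it is not enough to know that a cover is log canonical and has nef anti-log-canonical class.

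We use in addition that the \emph{quotient} is log canonical. It is classical that wild ramification lowers the discrepancies of a quotient; see \cite[Section 2.3]{Kol13}, and \cite{Yasu14} for linear actions of $\zz/p\zz$. On a surface, this effect bounds the wild inertia groups.

\begin{alphtheorem}\label{thm:D}
Let $(X,\Delta)$ be as in Theorem~\ref{thm:A}, and let $Y\to X$ be a Galois orbifold cover. If the inertia group of a divisor over $Y$ contains a subgroup of order $p^r$, then $r(p-1)\le 5$. In particular, for $p\ge 7$ the cover is tame along every divisor over $X$.
\end{alphtheorem}

\subsection{A conjecture}
Our proofs rely on the classification of surfaces, and they say nothing in higher dimension. We expect the following.

\begin{introcon}
For every $n$ there is a constant $c_n$, independent of $p$, such that the orbifold fundamental group of a projective log canonical pair $(X,\Delta)$ of dimension $n$ over $k$, with $-(K_X+\Delta)$ nef, has an open nilpotent subgroup of index at most $c_n$.
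\end{introcon}

\subsection{Sketch of the proof of Theorem~\ref{thm:A}}
By compactness, it is enough to treat the Galois group $G$ of one finite orbifold cover $Y\to X$. Let $\tilde Y$ be the minimal resolution of $Y$.

Suppose that a $p$-subgroup of $G$ fixes a point of a smooth surface dominated by $\tilde Y$. Three blow-ups then produce a divisor that it fixes pointwise and that has log discrepancy at most $5$. Each factor $p$ in the order of the subgroup uses up at least $p-1$ of this log discrepancy. This bounds the wild part of all stabilizers. There are then three cases.

\medskip
\noindent\underline{\textit{Case 1:}} The surface $\tilde Y$ is rational.

We contract it to the plane or to a conic bundle. There, every $p$-group has a fixed point, so the Sylow $p$-subgroups are bounded. The Larsen--Pink theorem gives a subgroup of bounded index with a fixed point, and then an abelian one.

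\medskip
\noindent\underline{\textit{Case 2:}} The surface $\tilde Y$ is ruled over an elliptic curve.

Large $p$-groups may act on the base by translations, but the group acting along the fibers is cyclic and tame up to bounded index. This produces the central extension.

\medskip
\noindent\underline{\textit{Case 3:}} The canonical class of $\tilde Y$ is numerically trivial.

We use the Bombieri--Mumford classification. The bound on stabilizers is needed again for quasi-hyperelliptic surfaces.

\section{Preliminaries}

A \emph{pair} $(X,\Delta)$ consists of a normal projective surface $X$ over $k$ and an effective $\qq$-divisor $\Delta$ such that $K_X+\Delta$ is $\qq$-Cartier. We write $a(E;X,\Delta)$ for the \emph{log} discrepancy of a divisor $E$ over $X$. The pair is lc, klt, or $\varepsilon$-lc if all these numbers are nonnegative, positive, or at least $\varepsilon$, respectively. A klt pair is $\varepsilon$-lc for some $\varepsilon>0$, as one sees on a log resolution. Our general reference is \cite{Kol13}.

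The \emph{rank} of a finite or profinite group is its least number of topological generators. A quantity is \emph{bounded} if it is at most an absolute constant, independent of $p$, $k$ and all other data.

\subsection{The orbifold fundamental group}
Let $(X,\Delta)$ be a pair whose coefficients are at most $1$. For a prime divisor $P\subset X$, let $m_P\in\zz_{>0}\cup\{\infty\}$ be the largest $m$ such that the coefficient of $P$ in $\Delta$ is at least $1-\frac1m$. Every positive integer is considered to divide $\infty$.

\begin{definition}\label{def:pi1}
A finite separable cover $f\colon Y\to X$ by a normal irreducible surface is an \emph{orbifold cover} of $(X,\Delta)$ if the following holds for every prime divisor $Q\subset Y$, with image $P$: the extension $k(Q)/k(P)$ is separable, and the ramification index at $Q$ is prime to $p$ and divides $m_P$.

The \emph{orbifold fundamental group} $\piorb(X,\Delta)$ is the Galois group over $k(X)$ of the union of the function fields of all orbifold covers, taken inside a separable closure.
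\end{definition}

Over the strict henselization at $P$, the condition says that the extension is generated by an $e$-th root of a uniformizer, with $e\mid m_P$ and $p\nmid e$. It is therefore stable under subextensions, conjugation and composita. Hence the finite continuous quotients of $\piorb(X,\Delta)$ are exactly the groups of the Galois orbifold covers. By purity of the branch locus, $\piorb(X,0)=\pi_1^{\text{\'et}}(X_{\rm reg})$.

If $f$ is an orbifold cover and $K_Y+B=f^*(K_X+\Delta)$, then $B$ is effective. Indeed, if $Q$ has ramification index $e$ and $P$ has coefficient $\delta$, then $Q$ has coefficient $1-e(1-\delta)\ge 1-\frac{e}{m_P}\ge 0$ in $B$.

\subsection{Basic facts on finite and profinite groups}

\begin{definition}
A finite or profinite group $N$ has \emph{type $(r,s)$} if it has a closed central subgroup $Z$, of order prime to $p$ and rank at most $s$, such that $N/Z$ is abelian of rank at most $r$.
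\end{definition}

The two alternatives in Theorem~\ref{thm:A} are the types $(4,0)$ and $(2,1)$. A group of type $(0,2)$ also has type $(4,0)$. For finite groups, each type passes to subgroups and quotients. So a subgroup of index $j$ and of a given type contains a normal subgroup of the ambient group, of index at most $j!$ and of the same type.

\begin{lemma}\label{lem:profinite}
Let $\Pi$ be a profinite group, $T$ a finite set of types, and $j$ an integer. Assume that every finite continuous quotient of $\Pi$ has a normal subgroup of index at most $j$ with type in $T$. Then $\Pi$ has an open normal subgroup of index at most $j$ with type in $T$.
\end{lemma}

\begin{proof}
One type $(r,s)\in T$ works for all quotients. Otherwise we could choose a bad quotient for each type, and a finite quotient dominating all of these would contradict the assumption.

For a finite quotient $G$, let $\Sigma_G$ be the set of pairs $(N,Z)$, where $N\triangleleft G$ has index at most $j$ and $Z$ shows that $N$ has type $(r,s)$. These sets are finite and nonempty, and they form an inverse system under taking images. Choose a point $(N_G,Z_G)_G$ of the inverse limit. Then $\varprojlim N_G$ is a closed normal subgroup of $\Pi$ of index at most $j$. The subgroup $\varprojlim Z_G$ shows that it has type $(r,s)$, because a bound on the rank passes to surjective inverse limits of finite groups.
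\end{proof}

\begin{lemma}\label{lem:extension}
Let $H$ be a finite group with a normal subgroup $F$ of order at most $m$ such that $H/F$ is abelian of rank at most $r$. Then $H$ has an abelian subgroup of rank at most $r$ and index at most $m!\,m^{r+1}$.
\end{lemma}

\begin{proof}
The centralizer $H'$ of $F$ has index at most $m!$. The group $F'=F\cap H'$ is central in $H'$, and $H'/F'$ is abelian of rank at most $r$. Lift generators of this quotient to $x_1,\dots,x_r\in H'$, and set $n=|F'|$. Commutators in $H'$ lie in $F'$, so $[x_i^n,x_j]=[x_i,x_j]^n=1$. Thus $x_1^n,\dots,x_r^n$ generate an abelian subgroup, and its index in $H'$ is at most $n^{r+1}$.
\end{proof}

We use the following theorem of Larsen and Pink \cite[Theorem 0.4]{LP11}.

\begin{theorem}\label{thm:LP}
For every $n$ there is a constant $J(n)$, independent of $p$, such that every finite group $H\subset \GL_n(k)$ has a normal abelian subgroup of order prime to $p$ and index at most $J(n)|H_p|^3$. Here $H_p$ is a Sylow $p$-subgroup of $H$.
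\end{theorem}

\begin{lemma}\label{lem:PGL}
Let $n\in\{2,3\}$, and let $H\subset\PGL_n(k)$ be finite.
\begin{enumerate}
\item If $H$ is a $p$-group, then it fixes a point of $\pp^{n-1}$. For $n=2$, it is moreover elementary abelian.
\item If $|H_p|$ is bounded, then $H$ has a diagonalizable subgroup of bounded index. This subgroup has order prime to $p$ and fixes a point of $\pp^{n-1}$. For $n=2$, it is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
The preimage of $H$ in ${\rm SL}_n(k)$ is a finite central extension of $H$ by a group of order prime to $p$. In (1), a Sylow $p$-subgroup of the preimage maps isomorphically to $H$ and is unipotent. This gives the fixed point, and for $n=2$ an embedding in $(k,+)$. For (2), apply Theorem~\ref{thm:LP} to the preimage. An abelian linear group of order prime to $p$ is diagonalizable.
\end{proof}

\subsection{Discrepancies and the different}
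Let $L/K$ be a finite separable extension of function fields over $k$, and let $v$ be a divisorial valuation of $L$. Denote by $e$ its ramification index and by $d$ the valuation of the different. We set
\[
s_{L/K}(v):=d-e+1 .
\]
This number is nonnegative, see \cite[Chapter III, \S 6]{Ser79}. For an intermediate field $M$, the transitivity of the different gives
\begin{equation}\label{eq:tower}
s_{L/K}(v)=s_{L/M}(v)+e_{L/M}(v)\, s_{M/K}(v|_M).
\end{equation}
When $L/K$ is Galois, the \emph{inertia group} of $v$ consists of the automorphisms that preserve $v$ and act trivially on its residue field. Residue fields of divisors are imperfect, so the next lemma has to allow inseparable residue extensions.

\begin{lemma}\label{lem:swan}
Assume that $L/K$ is Galois and that the inertia group of $v$ contains a subgroup $P$ of order $p^r$. Then $s_{L/K}(v)\ge r(p-1)$.
\end{lemma}

\begin{proof}
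A composition series of $P$ splits $L/L^P$ into $r$ cyclic extensions of degree $p$. In each of them, the whole Galois group is the inertia group of the restriction of $v$. By \eqref{eq:tower}, we may therefore assume that ${\rm Gal}(L/K)=P$ has order $p$.

Let $R$ be the valuation ring of $v$, and normalize $v$ to have value group $\zz$. As $v$ is the only extension of $v|_K$ and $L/K$ is separable, $R$ is free of rank $p$ over $R^P$. So either $e=p$ and the residue extension is trivial, or $e=1$ and the residue extension has degree $p$. In the first case let $x$ be a uniformizer. In the second case let $x$ lift a generator of the residue extension. By Nakayama's lemma, $R=R^P[x]$, and hence
\[
d=\sum_{1\ne\sigma\in P}v(\sigma x-x).
\]
If $e=1$, every term is at least $1$, and so $s_{L/K}(v)=d\ge p-1$. If $e=p$, the residue class of $\sigma x/x$ defines a homomorphism from $P$ to the multiplicative group of a field of characteristic $p$. It is trivial, so every term is at least $2$. Thus $s_{L/K}(v)\ge 2(p-1)-p+1=p-1$.
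\end{proof}

The next formula is standard; compare \cite[Section 2.3]{Kol13}.

\begin{lemma}\label{lem:discrepancy}
Let $f\colon Y\to X$ be a finite separable morphism of normal surfaces, and write $K_Y+B=f^*(K_X+\Delta)$. Let $E$ be a divisor over $Y$. Let $F$ be the divisor over $X$ obtained by restricting its valuation, and let $e$ be the ramification index. Then
\[
a(E;Y,B)=e\cdot a(F;X,\Delta)+s_{k(Y)/k(X)}(E).
\]
\end{lemma}

\begin{proof}
Choose a normal model $X'$ of $X$ containing $F$, and let $f'\colon Y'\to X'$ be its normalization in $k(Y)$. At the generic point of $E$ we have $K_{Y'}=f'^*K_{X'}+dE$ and $f'^*F=eE$. By the definition of log discrepancies, we also have there
\[
K_{Y'}+\bigl(1-a(E;Y,B)\bigr)E=f'^*\Bigl(K_{X'}+\bigl(1-a(F;X,\Delta)\bigr)F\Bigr).
\]
It remains to compare the coefficients of $E$.
\end{proof}

\section{Proof of Theorem~\ref{thm:D} and a bound on stabilizers}

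In this section and the next one, we work in the following situation. It includes all Galois orbifold covers of a pair as in Theorem~\ref{thm:A}.

\begin{setup}\label{setup}
The pair $(X,\Delta)$ is lc and $-(K_X+\Delta)$ is nef. The morphism $f\colon Y\to X$ is a finite Galois cover by a normal irreducible surface, with group $G$. The divisor $B$ defined by $K_Y+B=f^*(K_X+\Delta)$ is effective.

Let $\mu\colon\tilde Y\to Y$ be the minimal resolution. The action of $G$ lifts to $\tilde Y$. Write $K_{\tilde Y}+\tilde B=\mu^*(K_Y+B)$. As $K_{\tilde Y}$ is $\mu$-nef, the negativity lemma shows that $\tilde B$ is effective.

A \emph{model} is a smooth projective surface $S$ with a birational morphism $g\colon\tilde Y\to S$. We set $B_S:=g_*\tilde B$. A subgroup of $G$ \emph{acts on the model} if its birational action on $S$ is regular.
\end{setup}

\begin{lemma}\label{lem:model}
For every model $S$, the divisor $-(K_S+B_S)$ is nef, and every divisor $E$ over $Y$ satisfies
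\[
0\le a(E;Y,B)\le a(E;S,B_S)\le a(E;S,0).
\]
The first inequality is strict if $(X,\Delta)$ is klt.
\end{lemma}

\begin{proof}
On surfaces, the birational pushforward of a nef divisor is nef. The assertions about the first inequality follow from Lemma~\ref{lem:discrepancy}. Write $K_{\tilde Y}+\tilde B=g^*(K_S+B_S)+N$, with $N$ exceptional. Since $-N$ is $g$-nef, the negativity lemma gives $N\ge 0$, which is the second inequality. The third one holds because $B_S$ is effective.
\end{proof}

\begin{proposition}\label{prop:stabilizer}
Let $P\subset G$ be a subgroup of order $p^r$ that acts on a model $S$ and fixes a closed point. Then $r(p-1)\le 5$. In particular, $|P|\le 32$, and $P$ is trivial if $p\ge 7$.
\end{proposition}

\begin{proof}
Blow up the fixed point, and let $E_1$ be the exceptional curve. By Lemma~\ref{lem:PGL}, $P$ fixes a point of $E_1$. Blow up that point to obtain $E_2$. The point where $E_2$ meets the strict transform of $E_1$ is also fixed. Blow it up to obtain $E_3$. The log discrepancies of $E_1,E_2,E_3$ with respect to $(S,0)$ are $2$, $3$ and $5$.

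The group $P$ preserves $E_3\simeq\pp^1$. It fixes the two distinct points where $E_3$ meets the strict transforms of $E_1$ and $E_2$. So it acts on $E_3$ through $k^*$, which has no element of order $p$. Thus $P$ lies in the inertia group of $E_3$. As $(X,\Delta)$ is lc, Lemmas~\ref{lem:swan}, \ref{lem:discrepancy} and~\ref{lem:model} give
\[
r(p-1)\le s_{k(Y)/k(X)}(E_3)\le a(E_3;Y,B)\le a(E_3;S,0)=5. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $E$ be a divisor over $Y$. Its center on $\tilde Y$ is either a closed point or $E$ itself. In both cases, the inertia group of $E$ fixes this center pointwise. Proposition~\ref{prop:stabilizer}, applied to the model $\tilde Y$, gives the inequality. If $p\ge 7$, all inertia groups have order prime to $p$, so the ramification is tame.
\end{proof}

\section{Galois groups of covers}

We keep Set-up~\ref{setup}. The case analysis below follows the usual pattern for finite groups acting on surfaces, as in \cite{Ser10,ChS21}. Proposition~\ref{prop:stabilizer} is what makes the bounds absolute.

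\begin{lemma}\label{lem:trichotomy}
One of the following holds: $\tilde Y$ is rational, $\tilde Y$ is birationally ruled over an elliptic curve, or $K_{\tilde Y}\equiv 0$. If $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is big, then $\tilde Y$ is rational.
\end{lemma}

\begin{proof}
The divisor $-K_{\tilde Y}$ is the sum of the effective divisor $\tilde B$ and a nef divisor. If $\tilde Y$ is not birationally ruled, then a positive multiple of $K_{\tilde Y}$ is effective. Intersecting with an ample divisor, we see that this multiple is zero. This cannot happen if $-(K_X+\Delta)$ is big.

Assume that $\tilde Y$ is birationally ruled over a curve $C$ of genus $\gamma\ge 1$. Choose a model $S$ that is a $\pp^1$-bundle over $C$.

Suppose first that $S$ contains an irreducible curve $D$ with $D^2<0$. Then $D$ dominates $C$, so $p_a(D)\ge\gamma$. By Lemma~\ref{lem:model}, its coefficient $b$ in $B_S$ is at most $1$, and
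\[
0\ge (K_S+B_S)\cdot D\ge (K_S+bD)\cdot D\ge (K_S+D)\cdot D\ge 2\gamma-2 .
\]
Hence $\gamma=1$. In the klt case $b<1$, so the third inequality is strict, a contradiction.

Suppose next that there is no such curve. Then $B_S$ is nef, and $-K_S$ is the sum of the nef divisors $B_S$ and $-(K_S+B_S)$. Thus
\[
8(1-\gamma)=K_S^2\ge (K_S+B_S)^2\ge 0 .
\]
Again $\gamma=1$. If $-(K_X+\Delta)$ is big, then so is $-(K_S+B_S)$, and the last inequality is strict, a contradiction.
\end{proof}

\subsection{Rational surfaces}

\begin{proposition}\label{prop:rational}
If $\tilde Y$ is rational, then $G$ has a subgroup of bounded index and type $(0,2)$. If moreover $p\ge 7$, then the order of $G$ is prime to $p$.
\end{proposition}

\begin{proof}
By the equivariant minimal model program \cite[Theorem 1G]{Isk80}, $G$ acts on a model that is a del Pezzo surface or an equivariant conic bundle over $\pp^1$.

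In the del Pezzo case, the Picard group is free of rank at most $9$. So the kernel of the action of $G$ on it has bounded index, by Minkowski's bound for finite subgroups of $\GL_9(\zz)$. This kernel preserves every $(-1)$-curve. It therefore acts on a model that is $\pp^2$ or $\pp^1\times\pp^1$, and in the latter case it preserves both rulings.

In all cases, a subgroup $G_1$ of bounded index acts on a model $S$ that is either $\pp^2$ or a $G_1$-equivariant conic bundle over $\pp^1$. Each fiber of the conic bundle is a smooth rational curve, or the union of two such curves meeting at one point.

A Sylow $p$-subgroup of $G_1$ fixes a point of $S$. For $\pp^2$, this is Lemma~\ref{lem:PGL}(1). For a conic bundle, the same lemma gives an invariant fiber. If that fiber is singular, its node is fixed. If it is smooth, we apply the lemma once more. By Proposition~\ref{prop:stabilizer}, all $p$-subgroups of $G_1$ thus have order at most $32$.

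We can now repeat this argument with Lemma~\ref{lem:PGL}(2) in place of Lemma~\ref{lem:PGL}(1). It yields a subgroup $G_2\subset G_1$ of bounded index that fixes a point $s\in S$. Consider the tangent representation $\rho\colon G_2\to \GL(T_sS)$. Its kernel is a $p$-group, since an automorphism of finite order prime to $p$ that is trivial on $T_sS$ is the identity. By Theorem~\ref{thm:LP}, the image of $\rho$ has an abelian subgroup $A$ of bounded index and of order prime to $p$. The group $A$ is diagonalizable, so it has rank at most $2$. By the Schur--Zassenhaus theorem, $\rho^{-1}(A)$ contains a copy of $A$, whose index is $|\ker\rho|\le 32$. This proves the first assertion.

Finally, an automorphism of $\tilde Y$ of order $p$ has a fixed point. Otherwise the quotient map would be \'etale of degree $p$, and $p$ would divide $\chi(\mathcal O_{\tilde Y})=1$. By Proposition~\ref{prop:stabilizer}, $G$ has no such element when $p\ge 7$.
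\end{proof}

\subsection{Surfaces ruled over an elliptic curve}

\begin{proposition}\label{prop:elliptic}
Assume that $\tilde Y$ is birationally ruled over an elliptic curve. Then $G$ has a subgroup of bounded index that is a central extension of an abelian group of rank at most $2$ by a cyclic group $Z$ of order prime to $p$. If $(X,\Delta)$ is $\varepsilon$-lc with $\varepsilon\in(0,1]$, then $|Z|\le 1/\varepsilon$.
\end{proposition}

\begin{proof}
The ruling $\tilde Y\to C$ is the Albanese morphism, so it is $G$-equivariant. Let $G_1$ be the subgroup acting on $C$ by translations. It has index at most $24$. Let $N$ be the kernel of the action on $C$. Then $G_1/N$ is abelian of rank at most $2$.

The group $N$ acts faithfully on a general fiber, which is isomorphic to $\pp^1$. A Sylow $p$-subgroup of $N$ fixes a point of this fiber, so it has order at most $32$ by Proposition~\ref{prop:stabilizer}. By Lemma~\ref{lem:PGL}, $N$ has a cyclic subgroup $N_0$ of order prime to $p$ and of bounded index $j$. Let $Z$ be the subgroup generated by the $j!$-th powers of all elements of $N$. It is contained in $N_0$ and has index at most $j\cdot j!$ in $N$. It is characteristic in $N$, hence normal in $G_1$.

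Let $z$ be a generator of $Z$. Viewed in $\PGL_2(k(C))$, it has the invariant
\[
\tau(z):=\frac{{\rm tr}(z)^2}{\det z}=\lambda+\lambda^{-1}+2,
\]
where $\lambda\in k^*$ has order $|Z|$. An element $g\in G_1$ acts semilinearly on the generic fiber. So $\tau(gzg^{-1})$ is the image of $\tau(z)$ under a $k$-automorphism of $k(C)$, and it equals $\tau(z)$. Writing $gzg^{-1}=z^r$, we get $\lambda^r=\lambda^{\pm1}$, that is, $gzg^{-1}=z^{\pm1}$. Hence the centralizer $G_2$ of $Z$ in $G_1$ has index at most $2$.

The group $G_2/Z$ has the normal subgroup $(N\cap G_2)/Z$ of bounded order, and the quotient is abelian of rank at most $2$. By Lemma~\ref{lem:extension}, $G_2/Z$ has an abelian subgroup of rank at most $2$ and bounded index. Its preimage in $G_2$ is the required subgroup.

Assume now that $(X,\Delta)$ is $\varepsilon$-lc and that $Z\neq 1$. The group $Z$ fixes two points in each general fiber, so it fixes pointwise an irreducible curve $E\subset\tilde Y$. As $|Z|$ is prime to $p$, the ramification index $e$ of $E$ over $X$ is at least $|Z|$. Since $\tilde B$ is effective, Lemma~\ref{lem:discrepancy} gives
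\[
1\ge a(E;Y,B)\ge e\,\varepsilon\ge |Z|\,\varepsilon. \qedhere
\]
\end{proof}

\subsection{Surfaces with numerically trivial canonical class}

\begin{proposition}\label{prop:trivial}
If $K_{\tilde Y}\equiv 0$, then $G$ has a subgroup of bounded index and type $(4,0)$.
\end{proposition}

\begin{proof}
By \cite{BM76,BM77}, $\tilde Y$ is a K3, Enriques, abelian, hyperelliptic or quasi-hyperelliptic surface. Choose $\ell\in\{2,3\}$ different from $p$. A finite subgroup of $\GL_n(\qq_\ell)$ preserves a lattice and embeds in $\GL_n(\zz/\ell^2\zz)$. So its order is bounded for $n\le 22$.

\medskip
\noindent\underline{\textit{Case 1:}} The surface $\tilde Y$ is a K3 or an Enriques surface.

The automorphism group of a K3 surface acts faithfully on the $22$-dimensional space $H^2_{\text{\'et}}(\tilde Y,\qq_\ell)$, in every characteristic \cite[Theorem 1.4]{Keu16}. For an Enriques surface, the kernel of the action on ${\rm Num}(\tilde Y)\simeq\zz^{10}$ has bounded order, in every characteristic; see \cite{DM19} and the references there. In both cases $|G|$ is bounded.

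\medskip
\noindent\underline{\textit{Case 2:}} The surface $\tilde Y$ is abelian.

The kernel of the action of $G$ on $H^1_{\text{\'et}}(\tilde Y,\qq_\ell)$ has bounded index. It consists of translations, so it is abelian of rank at most $4$.

\medskip
\noindent\underline{\textit{Case 3:}} The surface $\tilde Y$ is hyperelliptic or quasi-hyperelliptic.

We recall the description in \cite{BM76,BM77}. We have $\tilde Y=(A\times D)/H$, where $A$ is an elliptic curve and $D$ is an elliptic curve or a cuspidal cubic. The cuspidal case occurs only for $p\le 3$. The finite subgroup scheme $H\subset A$ belongs to an explicit list, and its order is bounded. The surface has Picard number $2$, and it has exactly two fibrations,
\[
\alpha\colon\tilde Y\to C=A/H\qquad\text{and}\qquad\beta\colon\tilde Y\to\pp^1 .
\]
The fibers of $\alpha$ are isomorphic to $D$. The finite morphism $(\alpha,\beta)$ has degree at most the order of $H$. If $p\ge 5$, then $\beta$ has three or four multiple fibers.

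Both fibrations are $G$-equivariant. We obtain a homomorphism
\[
G\to\Aut(C)\times\PGL_2(k)
\]
whose kernel has bounded order. Let $\bar G$ be the image of $G$ in $\PGL_2(k)$. We claim that its Sylow $p$-subgroups have bounded order.

If $p\ge5$, then $\bar G$ permutes the three or four points below the multiple fibers, so $|\bar G|\le 24$. Assume that $p\le 3$, and let $P$ be a Sylow $p$-subgroup of $G$. A finite $p$-group of automorphisms of a genus one curve has rank at most $4$, because its subgroup of translations is cyclic and has index at most $8$. This applies to the image of $P$ in $\Aut(C)$. The kernel of $P\to\Aut(C)$ acts faithfully on a general fiber of $\alpha$. If that fiber is smooth, the kernel has rank at most $4$ for the same reason. If it is cuspidal, the kernel fixes the cusp, and so has order at most $32$ by Proposition~\ref{prop:stabilizer}. Hence $P$ has rank at most $9$. Its image in $\bar G$ is elementary abelian by Lemma~\ref{lem:PGL}(1), and thus has order at most $3^9$. This proves the claim.

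By Lemma~\ref{lem:PGL}(2), a subgroup of $G$ of bounded index acts on $C$ by translations and on $\pp^1$ through a cyclic group. It is an extension of an abelian group of rank at most $3$ by a group of bounded order, so Lemma~\ref{lem:extension} applies.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $G$ be a finite continuous quotient of $\piorb(X,\Delta)$. The corresponding cover satisfies Set-up~\ref{setup}. By Lemma~\ref{lem:trichotomy} and Propositions~\ref{prop:rational}, \ref{prop:elliptic} and~\ref{prop:trivial}, $G$ has a subgroup of type $(4,0)$ or $(2,1)$ whose index is at most an absolute constant $j$. Passing to its normal core, we find a normal subgroup of the same type and of index at most $c:=j!$. We conclude by Lemma~\ref{lem:profinite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In the previous proof, type $(2,1)$ comes only from Proposition~\ref{prop:elliptic}. There the central cyclic group has order at most $1/\varepsilon$. By Lemma~\ref{lem:extension}, every finite continuous quotient therefore has a subgroup of type $(4,0)$ whose index is bounded in terms of $\varepsilon$ alone. We pass to normal cores and apply Lemma~\ref{lem:profinite}.
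\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:trichotomy}, every Galois orbifold cover of $(X,\Delta)$ is rational. By Proposition~\ref{prop:rational} and Lemma~\ref{lem:profinite}, $\piorb(X,\Delta)$ has an open normal subgroup $N$ of type $(0,2)$ and index at most $c$. To prove finiteness, it suffices to show that $N$ has finite exponent.

Let $Y\to X$ be the cover corresponding to $N$, and set $L=k(Y)$. As $Y$ is rational, its divisor class group is finitely generated. Let $t$ be the order of its torsion subgroup. Let $m$ be the least common multiple of the numbers $m_P$. It is finite because the pair is klt.

Consider a cyclic continuous quotient of $N$, of order $n$. Then $n$ is prime to $p$. By Kummer theory, the corresponding extension is $L(\varphi^{1/n})$, where $\varphi$ has order $n$ in $L^*/(L^*)^n$. Its ramification index along a prime divisor $Q\subset Y$ is $n/\gcd(n,{\rm ord}_Q\varphi)$, and this index divides $m$. Thus
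\[
m\,{\rm div}(\varphi)=nD
\]
for an integral Weil divisor $D$. The class of $D$ is torsion, so $tD={\rm div}(\psi)$ for some $\psi\in L^*$. The function $\varphi^{mt}/\psi^n$ has trivial divisor. It is therefore a constant, and in particular an $n$-th power. It follows that $n$ divides $mt$. Hence $N$ has finite exponent, and $G:=\piorb(X,\Delta)$ is finite.

Assume that $p\ge 7$. By Proposition~\ref{prop:rational}, the order of $G$ is prime to $p$, and $G$ acts faithfully on a smooth projective rational surface $S$. We have $H^2(S,\mathcal O_S)=H^2(S,T_S)=0$. Under these conditions, $S$ lifts together with the action to a smooth projective scheme over the Witt vectors of $k$, by \cite[Section 5]{Ser10}. The geometric generic fiber is rational, by semicontinuity and Castelnuovo's criterion. So $G$ embeds in the plane Cremona group over a field of characteristic zero. We may take this field finitely generated, and hence $G$ embeds in $\Bir(\pp^2_{\cc})$. By Yasinsky \cite{Yas17}, every finite subgroup of $\Bir(\pp^2_{\cc})$ has a normal abelian subgroup of index at most $7200$.
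\end{proof}

\section{Examples and Questions}

\subsection{Wild covers}
The first example shows that the condition $p\ge 7$ in Theorems~\ref{thm:C} and~\ref{thm:D} is optimal.

\begin{example}\label{ex:five}
Let $p=5$. The affine surface
\[
U=\{x_{i-1}x_{i+1}=1+x_i\ \text{ for all } i\in\zz/5\zz\}\subset\mathbb A^5
\]
is the complement of a pentagon of lines in the quintic del Pezzo surface $S$. The cyclic shift of the coordinates extends to an automorphism $\sigma$ of $S$ of order $5$. It permutes the five lines cyclically, so it has no fixed point on the pentagon. A fixed point in $U$ has all its coordinates equal to a root of $x^2-x-1=(x-3)^2$. So $\sigma$ has exactly one fixed point.

Let $X=S/\langle\sigma\rangle$. The form $\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2}$ is $\sigma$-invariant and generates the canonical sheaf of $U$. As the quotient map is \'etale away from one point of $U$, the surface $X$ is Gorenstein and $-K_X$ is ample. By \cite{HW81}, such a surface has Du Val singularities or is a cone over an elliptic curve. The second option is excluded, because $S$ dominates $X$. So $X$ is a klt del Pezzo surface. The complement of a point in $S$ is simply connected, and therefore $\piorb(X,0)\simeq\zz/5\zz$.
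\end{example}

The next example shows that log canonicity of the base is needed in Theorem~\ref{thm:A}, even when the cover is the projective plane.

\begin{example}\label{ex:nonlc}
Let $p$ and $n$ be odd. Set $q=p^n$ and $m=\frac{q-1}{p-1}$, which is odd. Let $G\subset\PGL_2(k)$ be the group of maps $t\mapsto at+b$, with $a,b\in\ff_q$ and $a^m=1$. Let $G$ act on $\pp^2$ through the second symmetric power.

A nontrivial translation acts with a single Jordan block. Any other nontrivial element has the three distinct eigenvalues $a,1,a^{-1}$. So $G$ acts freely outside a finite set. The normal surface $X=\pp^2/G$ has ample anticanonical class, and $\piorb(X,0)\simeq G$. A nilpotent subgroup of $G$ either consists of translations or contains no nontrivial translation. Its index is therefore at least $m$, which tends to infinity with $n$.
\end{example}

\subsection{Sharpness of the nilpotency class and of the index}
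The last two examples are the tame versions of complex examples in \cite[Section 10]{GLM23}.

\begin{example}\label{ex:heisenberg}
Let $C$ be an elliptic curve with origin $o$, and let $\mathcal L=\mathcal O_C(o)$. Let $X=\pp(\mathcal O_C\oplus\mathcal L)$, and let $\Delta$ be the sum of the two sections given by the summands. Then $(X,\Delta)$ is lc and $K_X+\Delta\sim0$. The complement of $\Delta$ is the $\mathbb G_m$-torsor $\mathcal L^\times$.

Let $\ell\ne p$ be a prime and set $\mathcal M=\mathcal L^{\otimes \ell}$. Since $[\ell]^*\mathcal L\simeq\mathcal M^{\otimes \ell}$, the fiberwise $\ell$-th power map gives an \'etale cover $\mathcal M^\times\to\mathcal L^\times$ of degree $\ell^3$. It is Galois, and its group is a Heisenberg subgroup of the theta group of $\mathcal M$; compare \cite{Zar14}. Abelian subgroups of this group have index at least $\ell$. Hence $\piorb(X,\Delta)$ is not virtually abelian.
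\end{example}

\begin{example}\label{ex:7200}
Let $p\ge 7$. The group $G=(\mathfrak A_5\times\mathfrak A_5)\rtimes\zz/2\zz$ acts on $\pp^1\times\pp^1$, and its order $7200$ is prime to $p$. Let $X$ be the quotient, and let $\Delta$ be the branch divisor with its standard coefficients. By Lemma~\ref{lem:discrepancy}, $(X,\Delta)$ is a klt Fano pair. An orbifold cover that dominates $\pp^1\times\pp^1$ is \'etale over it, by purity. Thus $\piorb(X,\Delta)\simeq G$. This group has no nontrivial normal abelian subgroup.
\end{example}

The constant $c$ given by our proof is far from optimal. Supersingular K3 surfaces carry finite symplectic groups that do not occur in characteristic zero \cite{DK09}, so the best constant may differ from the complex one.

\begin{question}
For a given $p$, what is the smallest possible index in Theorem~\ref{thm:A}?
\end{question}

\begin{question}
Which $p$-groups occur as wild inertia groups in Theorem~\ref{thm:D} when $p=2$ or $p=3$?
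\end{question}

\end{document}
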